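\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=2cm]{geometry}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A resolvent factorization and free Lukacs regressions]{Conditional expectations\\ through a resolvent factorization\\ -- a short route to the free dual Lukacs regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szpojankowski and Weso\l{}owski computed a family of conditional expectations in two free variables by combining subordination with the combinatorics of Boolean cumulants. We obtain their formula from the definition of freeness and one algebraic identity, a form of Haagerup's factorization of the resolvent. The same identity gives the subordination relations. We then deduce both dual Lukacs regression characterizations of negative order by a short calculation in which no cumulants occur.
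\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Lukacs \cite{Lukacs}, gamma laws are singled out by the independence of the sum and the ratio of two independent variables. In the dual regression form of this theorem \cite{BobWes} one starts from independent $U$ and $V$ and asks that two conditional moments of $(1-U)V$ given $UV$ be constant. For free $U$ and $V$ these products are replaced by
\begin{equation}\label{XY}
X=V^{1/2}UV^{1/2},\qquad Y=V^{1/2}(1-U)V^{1/2},
\end{equation}
and the conclusion is that $U$ is free binomial and $V$ is free Poisson. This was shown with free cumulants, in \cite{SW14} for conditional moments of orders $(1,2)$ and in \cite{Szp} for orders $(1,-1)$ and $(-1,-2)$.

Subordination was brought into such problems in \cite{EFS}. Szpojankowski and Weso\l{}owski \cite{SW} used it to shorten the proofs of \cite{Szp}. For the order $-2$ they needed in addition the main technical result of their paper, a closed formula for
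\begin{equation}\label{goal}
\E_V\big[f(U)\,zV(1-zUV)^{-1}g(U)\big].
\end{equation}
Their derivation rests on Biane's subordination theorem \cite{Biane} and on four results about Boolean cumulants: a formula for alternating moments and an expansion of the subordination functions, both from \cite{LS}, and the formulas for cumulants with free entries and with products as entries, see \cite{FMNS}. The later computations of this kind that we know of also go through mixed Boolean cumulants. This applies to the regression problems of \cite{Swieca1,Swieca2} and to the general calculus of \cite{LS2,CLS}.

Here we compute \eqref{goal} without any of these five results. We choose centered fractional linear functions $A$ of $U$ and $B$ of $V$ so that, for a resolvent $P$ of $U$ and scalars $\omega_2$ and $m$,
\[
zV(1-zUV)^{-1}=\omega_2P+\tfrac zm\,P\,(B+zBAB+z^2BABAB+\cdots)\,P .
\]
By the definition of freeness, $\E_U$ annihilates the whole series, and this is subordination. For the same reason only the first term of the series contributes to \eqref{goal}, and this is the formula of \cite{SW}.

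The idea of factoring $1-zUV$ through centered elements is Haagerup's \cite{Haagerup}, who used it to prove multiplicativity of the $S$-transform. Lehner \cite{Lehner} applied Haagerup's method to resolvents in order to compute spectra. The equations which center $A$ and $B$ are the fixed point equations for the subordination functions from \cite{BB}. Our contribution is the observation that the factorization also gives \eqref{goal}, and the shorter calculations that follow from it. In the regression problems we keep the plan of \cite{SW}: the orders $(-1,-2)$ are reduced to the system of equations which arises for the orders $(1,-1)$.

Section 2 fixes notation. Section 3 proves the formulas for conditional expectations, that is, Propositions 3.3, 3.4 and 3.7 of \cite{SW}. Section 4 proves the two characterizations, Theorems 4.1 and 4.3 of \cite{SW}. We do not discuss the direct Lukacs property \cite[Section 5]{SW} or unbounded $V$ \cite[Remark 4.2]{SW}.

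\section{Notation and background}

Throughout, $\cA$ is a von Neumann algebra with a faithful normal tracial state $\varphi$. For the basic notions see \cite{MS}.

\subsection{Freeness and conditional expectation}
Let $U,V\in\cA$ be self-adjoint and let $\cU,\cV$ be the unital von Neumann algebras they generate. A \emph{reduced word} is a non-empty product whose factors have trace zero and come alternately from $\cU$ and $\cV$. The variables $U$ and $V$ are \emph{free} if every reduced word has trace zero.

For $Z\in\cA$ the conditional expectation $\E_VZ$ is the unique element of $\cV$ such that $\varphi(ZH)=\varphi((\E_VZ)H)$ for all $H\in\cV$. The map $\E_V$ is a norm continuous $\cV$-bimodule map. The maps $\E_U$ and $\E_X$ are defined in the same way. We will use freeness through the following standard fact.

\begin{lemma}\label{words}
If $U$ and $V$ are free, then $\E_V$ vanishes on every reduced word which has a factor from $\cU$. The same holds with $U$ and $V$ interchanged.
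\end{lemma}
\begin{proof}
A last factor from $\cV$ can be taken out of $\E_V$, so we may assume that the word $Z$ ends with a factor from $\cU$. For $H\in\cV$ both $Z$ and $Z(H-\varphi(H))$ are then reduced, whence $\varphi(ZH)=0$.
\end{proof}
In particular $\E_VF=\varphi(F)$ for $F\in\cU$.

\subsection{Transforms and Boolean cumulants}
For $Z\in\cA$ put
\[
\Psi_Z(w)=wZ(1-wZ)^{-1},\qquad M_Z(w)=\varphi(\Psi_Z(w)),\qquad \eta_Z=\frac{M_Z}{1+M_Z}.
\]
We abbreviate $P_w=(1-wU)^{-1}$ and $m_w=\varphi(P_w)=(1-\eta_U(w))^{-1}$.

Boolean cumulants are needed only to state the results in the form given in \cite{SW}. They are defined by the recursion
\[
\varphi(Z_1\cdots Z_n)=\sum_{k=1}^n\beta_k(Z_1,\ldots,Z_k)\,\varphi(Z_{k+1}\cdots Z_n),
\]
which is the usual sum over interval partitions, sorted by the first block. For $F,G\in\cU$ let
\[
\eta^F(w)=\sum_{\ell\ge0}\beta_{\ell+1}(F,U,\ldots,U)w^\ell,\qquad
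\eta^{F,G}(w)=\sum_{\ell\ge0}\beta_{\ell+2}(F,U,\ldots,U,G)w^\ell .
\]
Multiplying the recursions for $\varphi(FU^n)$ and $\varphi(FU^nG)$ by $w^n$ and summing, we get
\begin{equation}\label{bool}
\varphi(FP_w)=\eta^F(w)\,m_w,\qquad \varphi(FP_wG)=\eta^{F,G}(w)+\eta^F(w)\,\varphi(P_wG).
\end{equation}
The first of these identities is also in \cite{Swieca2}. Since $\operatorname{Re}m_w>0$ in the disc $|w|\,\|U\|<1$, they show that $\eta^F$ and $\eta^{F,G}$, like $\eta_U$, are analytic in this disc.

\subsection{Free Poisson and free binomial distributions}
If $Z\ge0$ and $Z\neq0$, then $M_Z$ is invertible near $0$, and the distribution of $Z$ is determined by its $S$-transform $S_Z(s)=\frac{1+s}{s}M_Z^{\langle-1\rangle}(s)$ for small $s$. The free Poisson law $\mu(a,\lambda)$, where $a,\lambda>0$, and the free binomial law $\nu(\sigma,\theta)$, where $\sigma,\theta>0$ and $\sigma+\theta>1$, are the laws with
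\begin{equation}\label{laws}
S_{\mu(a,\lambda)}(s)=\frac1{a(\lambda+s)},\qquad S_{\nu(\sigma,\theta)}(s)=1+\frac{\theta}{\sigma+s}.
\end{equation}
Their densities, which we do not need, are listed in \cite[Section 2.3]{SW}.

\section{Calculation of the conditional expectations}

Let $U$ and $V$ be free, let $z$ be close to $0$, and put
\[
R=zV(1-zUV)^{-1}.
\]
For $U\geq0$ we have $U^{1/2}RU^{1/2}=\Psi_{U^{1/2}VU^{1/2}}(z)$, so $R$ is the operator written in \cite{SW} as $U^{-1/2}\Psi_{U^{1/2}VU^{1/2}}(z)U^{-1/2}$.

For scalars $p$ and $q$ consider
\[
P=(1-zqU)^{-1},\qquad Q=(1-zpV)^{-1},\qquad A=P(U-p),\qquad B=(V-q)Q .
\]
At $z=0$ the equations
\begin{equation}\label{center}
\varphi(A)=\varphi(B)=0
\end{equation}
read $p=\varphi(U)$, $q=\varphi(V)$, and their Jacobian matrix in $(p,q)$ is minus the identity. By the implicit function theorem they have an analytic solution $p(z),q(z)$ near $0$. We fix this solution and set
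\[
\omega_1=zp,\qquad \omega_2=zq,\qquad m=(1-zpq)^{-1}.
\]
Then
\begin{equation}\label{PQ}
P=m(1+\omega_2A),\qquad VQ=m(q+B),
\end{equation}
as one sees after multiplying by $P^{-1}$ and $Q^{-1}$, respectively. Hence $\varphi(P)=m$ and, by symmetry, $\varphi(Q)=m$.

\begin{lemma}\label{factor}
Let $K=\sum_{n\ge0}z^nB(AB)^n$. For $z$ near $0$,
\begin{equation}\label{key}
R=\omega_2P+\tfrac zm\,PKP .
\end{equation}
\end{lemma}
\begin{proof}
Multiplying out gives
\[
(1-zpq)(1-zUV)=(1-zqU)(1-zpV)-z(U-p)(V-q)=P^{-1}(1-zAB)Q^{-1}.
\]
We invert this identity, use \eqref{PQ}, and note that $B(1-zAB)^{-1}=K$ and $(1-zAB)^{-1}=1+zAK$:
\[
R=z(q+B)(1-zAB)^{-1}P=\omega_2P+z(1+\omega_2A)KP=\omega_2P+\tfrac zm\,PKP.\qedhere
\]
\end{proof}

The main formula, \cite[Proposition 3.3]{SW}, is \eqref{EV2} below with $F=f(U)$ and $G=g(U)$.

\begin{proposition}\label{main}
Let $U,V\in\cA$ be free and self-adjoint. For $z$ near $0$ and all $F,G\in\cU$,
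\begin{align}
\E_U\,R&=\omega_2P,\label{EU}\\
\E_V\,FRG&=\omega_2\,\varphi(FPG)+\tfrac zm\,\varphi(FP)\,\varphi(PG)\,B\label{EV}\\
&=\omega_2\,\eta^{F,G}(\omega_2)+z\,\eta^F(\omega_2)\,\eta^G(\omega_2)\,V\big(1+\Psi_V(\omega_1)\big).\label{EV2}
\end{align}
If $U,V\ge0$, then $\omega_1$ and $\omega_2$ are the subordination functions, that is,
\begin{equation}\label{sub}
\E_V\,\Psi_{V^{1/2}UV^{1/2}}(z)=\Psi_V(\omega_1),\qquad \E_U\,\Psi_{U^{1/2}VU^{1/2}}(z)=\Psi_U(\omega_2).
\end{equation}
\end{proposition}
\begin{proof}
Each $B(AB)^n$ is a reduced word with a factor from $\cV$. So $\E_UK=0$ by Lemma \ref{words}, and \eqref{key} gives \eqref{EU}.

Now write each of $F$ and $G$ as a scalar plus a centered element. This turns $FB(AB)^nG$ into a linear combination of four reduced words. All of them have a factor from $\cU$, except for the word $B$ when $n=0$. Thus
\[
\E_V\,FKG=\varphi(F)\varphi(G)B .
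\]
With $FP$ and $PG$ in place of $F$ and $G$, this and \eqref{key} give \eqref{EV}.

To get \eqref{EV2}, insert into \eqref{EV} the relations $B=VQ/m-q$ and $Q=1+\Psi_V(\omega_1)$, together with \eqref{bool} at $w=\omega_2$, which says that $\varphi(FP)=m\eta^F$, $\varphi(PG)=m\eta^G$ and $\varphi(FPG)=\eta^{F,G}+m\eta^F\eta^G$.

Finally, \eqref{EU} multiplied on both sides by $U^{1/2}$ is the second relation in \eqref{sub}. The first follows because \eqref{center} is unchanged when $(U,p)$ and $(V,q)$ are interchanged.
\end{proof}

For $U,V\ne0$ the relations \eqref{sub} determine $\omega_1$ and $\omega_2$, so these are the functions used in \cite{Biane,SW}. Section 4 relies only on \eqref{EU} and \eqref{EV}. The rest of the present section, in which freeness plays no further role, expresses the coefficients in \eqref{EV2} through $\eta_U$. For analytic functions $h$ and $f$ put
\[
\Delta_xh(w)=\frac{h(w)-h(x)}{w-x},\qquad D=\Delta_0,\qquad L_f=\sum_{k\ge1}\varphi\big((D^kf)(U)\big)D^k .
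\]

\begin{proposition}\label{coeff}
Let $\|U\|<1$. For $|x|\le1$ and $G\in\cU$,
\begin{equation}\label{divided}
\eta^{UP_x}=m_x\,\Delta_x\eta_U,\qquad \eta^{UP_x,G}=m_x\,\Delta_x\eta^G .
\end{equation}
Consequently, for $f$ and $g$ analytic in the unit disc,
\begin{equation}\label{Lf}
\eta^{f(U)}=f(0)+L_f\eta_U,\qquad \eta^{f(U),g(U)}=L_fL_g\,\eta_U .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{bool} and the resolvent identity $(w-x)UP_xP_w=P_w-P_x$,
\begin{align*}
(w-x)\,\eta^{UP_x}(w)&=1-m_x/m_w=m_x\big(\eta_U(w)-\eta_U(x)\big),\\
(w-x)\,\eta^{UP_x,G}(w)&=m_w\eta^G(w)-m_x\eta^G(x)-(m_w-m_x)\eta^G(w)=m_x\big(\eta^G(w)-\eta^G(x)\big).
\end{align*}
This is \eqref{divided}. Since $\Delta_x=\sum_{k\ge1}x^{k-1}D^k$, the coefficient of $x^{i-1}$ in $m_x\Delta_x$ is the operator $L_i=\sum_{k=1}^i\varphi(U^{i-k})D^k$. Hence $\eta^{U^i}=L_i\eta_U$ and $\eta^{U^i,G}=L_i\eta^G$ for $i\ge1$, while $\eta^1=1$ and $\eta^{1,G}=0$ by \eqref{bool}. Summing against the Taylor coefficients $f_i$ of $f$ gives $\eta^{f(U)}=f(0)+L_f\eta_U$ and $\eta^{f(U),G}=L_f\eta^G$. As $L_f$ vanishes on constants, \eqref{Lf} follows.

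To justify the summation, fix $r$ with $\|U\|<r<1$. The power series $\sum h_nw^n$ with finite norm $\sup_n|h_n|r^{-n}$ form a Banach space which contains $\eta_U$ and $\eta^G$ and on which $\|D\|\le r$. The double series $\sum_if_iL_i=L_f$ is therefore dominated by $\sum_i i|f_i|r^i<\infty$. On the other side, $\eta^F(w)$ and $\eta^{F,G}(w)$ are norm continuous in $F$ by \eqref{bool}.
\end{proof}

\begin{remark}
The formulas \eqref{Lf} are \cite[Proposition 3.4]{SW}, where $L_f$ is denoted by $\varphi_D^U(\psi,f)$. There $L_f\eta_U(w)$ is written as $wL_fD\eta_U(w)+L_f\eta_U(0)$, and the formula for $\eta^{f(U)}$ is derived for $f(0)=0$.
\end{remark}

The case $x=1$ gives \cite[Proposition 3.7]{SW}.

\begin{proposition}
Let $U,V\in\cA$ be free and self-adjoint, with $U\ge0$ and $\|U\|<1$. For $z$ near $0$,
\[
\E_V\,(1-U)^{-1}U^{1/2}\Psi_{U^{1/2}VU^{1/2}}(z)U^{1/2}(1-U)^{-1}
=m_1^2\Big[\omega_2\delta_2+z\delta_1^2\,V\big(1+\Psi_V(\omega_1)\big)\Big],
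\]
where $m_1=\varphi((1-U)^{-1})$ and
\[
\delta_1=\frac{\eta_U(\omega_2)-\eta_U(1)}{\omega_2-1},\qquad
\delta_2=\frac{\eta_U(\omega_2)-\eta_U(1)-(\omega_2-1)\eta_U'(1)}{(\omega_2-1)^2}.
\]
\end{proposition}
\begin{proof}
Take $F=G=UP_1$ in \eqref{EV2}. By \eqref{divided}, $\eta^F=m_1\Delta_1\eta_U$ and $\eta^{F,F}=m_1^2\Delta_1^2\eta_U$.
\end{proof}

\section{The regressions of negative order}

In this section $U,V\in\cA$ are free and positive, $U\ne0$, $\|U\|<1$, and $V$ is invertible; for unbounded inverses see Remark \ref{unbdd}. The variables $X$ and $Y$ are those of \eqref{XY}. We also assume that $U$ and $V$ are not both scalar. This is tacit in \cite{SW}, and it is necessary, because a pair of scalars satisfies all the regression conditions. It implies that $Y$ is not scalar: otherwise $1-U$ would be a multiple of $V^{-1}$, hence free from itself, hence scalar, and so would $V$. Put
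\[
W=(1-U)^{-1},\qquad T=UW,\qquad \alpha=\varphi(T)=\varphi(W)-1>0 .
\]

\begin{theorem}\label{thm1}
Suppose that $\E_XY=b$ and $\E_XY^{-1}=c$ for some $b,c\in\R$. Then $b,c>0$, $bc>1$, and
\begin{itemize}
\item the law of $V$ is the free Poisson law $\mu\big(\frac{bc-1}{c},\frac{bc+\alpha}{bc-1}\big)$,
\item the law of $U$ is the free binomial law $\nu\big(\frac{\alpha}{bc-1},\frac{bc}{bc-1}\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $b=\varphi(Y)>0$ and $c=\varphi(Y^{-1})>0$. As $Y$ is not scalar, $bc>1$ by the Cauchy--Schwarz inequality.

Let $s=m-1=mzpq$. Since $pq=\varphi(U)\varphi(V)>0$ at $z=0$, the map $z\mapsto s$ is invertible near $0$. From $\varphi(P)=\varphi(Q)=m$ and \eqref{EU} we get $M_U(\omega_2)=M_V(\omega_1)=s$ and $M_X(z)=\varphi(UR)=s$. Thus for small $z\neq0$ the $S$-transforms at the point $s$ are
\begin{equation}\label{S}
S_U=\frac{\omega_2m}{s},\qquad S_V=\frac{\omega_1m}{s},\qquad S_X=\frac{zm}{s}=S_US_V .
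\end{equation}

Expanding in powers of $z$ shows that
\begin{equation}\label{XR}
zV^{1/2}(1-zX)^{-1}V^{1/2}=R,\qquad \Psi_X(z)=zV^{1/2}(U+URU)V^{1/2}.
\end{equation}
Since $U+\omega_2UPU=UP$, the two regression conditions and \eqref{EU} give
\begin{align}
bzm&=z\varphi\big(Y(1-zX)^{-1}\big)=\varphi((1-U)R)=\omega_2m-s,\label{r1}\\
cs&=\varphi\big(Y^{-1}\Psi_X(z)\big)=z\varphi\big(W(U+URU)\big)=z\varphi(TP).\label{r2}
\end{align}
The resolvent identity $(1-\omega_2)TP=W-P$ and \eqref{r2} yield
\begin{equation}\label{r3}
(1-\omega_2)\varphi(TP)=\alpha-s,\qquad cs(1-\omega_2)=z(\alpha-s).
\end{equation}

In view of \eqref{S}, equation \eqref{r1} says that $S_U=1+bS_X$. The second equation in \eqref{r3}, multiplied by $m/s$, then says that $(\alpha-s)S_X=c(m-sS_U)=c(1-bsS_X)$. Therefore
\[
S_X=\frac{c}{\alpha+(bc-1)s},\qquad S_U=1+\frac{bc}{\alpha+(bc-1)s},\qquad S_V=\frac{c}{bc+\alpha+(bc-1)s},
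\]
and it remains to compare with \eqref{laws}.
\end{proof}

The second characterization is the one that requires \eqref{EV}.

\begin{theorem}\label{thm2}
Suppose that $\E_XY^{-1}=c$ and $\E_XY^{-2}=d$ for some $c,d\in\R$. Then $c>0$, $d>c^2$, and
\begin{itemize}
\item the law of $V$ is the free Poisson law $\mu\big(\frac{d-c^2}{c^3},\frac{c^2\alpha+d}{d-c^2}\big)$,
\item the law of $U$ is the free binomial law $\nu\big(\frac{c^2\alpha}{d-c^2},\frac{d}{d-c^2}\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $v=\varphi(V^{-1})$, so that $c=\varphi(V^{-1}W)=v(1+\alpha)>0$. The variance $d-c^2$ of $Y^{-1}$ is positive because $Y$ is not scalar. Equations \eqref{r2} and \eqref{r3} used only the condition of order $-1$, so they still hold.

By \eqref{PQ} we have $\varphi(V^{-1}B)=1-qv$. Using \eqref{XR}, then \eqref{EV} with $F=G=T$, and $TW+\omega_2T^2P=TWP$, we find
\begin{equation}\label{r4}
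\begin{aligned}
ds&=\varphi\big(Y^{-1}\Psi_X(z)Y^{-1}\big)=z\varphi\big(V^{-1}(TW+TRT)\big)\\
&=zv\,\varphi(TWP)+\tfrac zm\,\varphi(TP)^2(z-v\omega_2).
\end{aligned}
\end{equation}
Multiply this by $1-\omega_2$. Since $(1-\omega_2)WP=W-\omega_2P$, equations \eqref{r2} and \eqref{r3} give
\begin{align*}
\tfrac dc\,z(\alpha-s)&=zv\,\varphi(TW)-cs\,v\omega_2+\tfrac{cs}{m}(\alpha-s)(z-v\omega_2)\\
&=zv\,\varphi(TW)-\tfrac{cs}{m}\big[v(1+\alpha)\omega_2-z(\alpha-s)\big]\\
&=zv\,\varphi(TW)-\tfrac{c^2s}{m}(\omega_2m-s).
\end{align*}
Both $s$ and $\omega_2$ are $O(z)$, so the terms linear in $z$ show that $d\alpha/c=v\varphi(TW)$. Cancelling these terms and dividing by $-c^2s/m$ leaves
\[
\tfrac{d}{c^3}\,zm=\omega_2m-s .
\]
This is the equation obtained in \eqref{r1}, with $b=d/c^3$. The last paragraph of the previous proof now identifies the two laws.
\end{proof}

\begin{remark}\label{unbdd}
Both proofs remain valid if the bounded operators $V$ and $1-U$ are merely positive and injective, provided that the negative powers of $Y$ in the hypotheses are integrable. Indeed, freeness and spectral truncation give $\|HF\|_2=\|H\|_2\|F\|_2\le\infty$ for non-zero positive $F$ and $H$ affiliated with $\cU$ and $\cV$. Hence $v\varphi(W)=\|V^{-1/2}W^{1/2}\|_2^2=c$ is finite, and in Theorem \ref{thm2} so is $v\varphi(W^2)=\|V^{-1/2}W\|_2^2=\|Y^{-1}V^{1/2}\|_2^2$. The same equality shows that $V^{-1/2}W^{1/2}$, and in Theorem \ref{thm2} also $V^{-1/2}W$, is the $L^2$-limit of the products of the truncated factors. Thus \eqref{r2} and \eqref{r4} follow by applying \eqref{EU} and \eqref{EV} to the truncations and passing to the limit. Nothing else changes.
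\end{remark}

\end{document}
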